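\documentclass[letterpaper,10pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage[colorlinks]{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Oscr}{\mathcal{O}}
\newcommand{\Cscr}{\mathcal{C}}
\newcommand{\Dscr}{\mathcal{D}}
\newcommand{\Tscr}{\mathcal{T}}
\newcommand{\Xscr}{\mathcal{X}}
\newcommand{\afr}{\mathfrak{a}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\K}{\mathrm{K}}
\renewcommand{\H}{\mathrm{H}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\HP}{\mathrm{HP}}
\newcommand{\Perf}{\mathrm{Perf}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ch}{\mathrm{ch}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\we}{\simeq}
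\newcommand{\iso}{\cong}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Periodic cyclic homology and the extended moduli space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We show that in characteristic zero every deformation of the derived category
of a smooth proper scheme along even Hochschild classes of degree at least four
is algebraic: it is a smooth and proper dg category over the uncompleted base.
Consequently, a Calabi--Yau variety $X$ with $\H^2(X,\Oscr_X)=0$ lies in an
algebraic family of smooth and proper $\ZZ/2$-graded categories whose tangent
space is $\bigoplus_{j\geq 1}\HH^{2j}(X)$, and the Hodge-to-de Rham spectral
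sequence degenerates for every member. Compact generators had been constructed
by To\"en for twists by gerbes and by Lowen--Van den Bergh for infinitesimal
deformations.

\paragraph{Mathematics Subject Classification 2020.} 14A22 -- 14F08 -- 16E40 -- 19D55.
\end{abstract}

\section{Introduction}

Let $X$ be a smooth proper complex variety. The periodic cyclic homology
$\HP(X/\CC)$ is the periodized de Rham cohomology of $X$, and negative cyclic
homology records the Hodge filtration. Antieau~\cite{antieau} proves a filtered
form of this statement over any base. Both theories depend only on the dg
category $\Perf(X)$, so the Hodge filtration should vary over a moduli space of
categories. Kontsevich~\cite{kontsevich} proposed such an extended moduli
space, with tangent space the total Hochschild cohomology $\HH^*(X)$. For
Calabi--Yau varieties, Barannikov and Kontsevich~\cite{bk} constructed it as a
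formal space of Maurer--Cartan elements, and Barannikov~\cite{barannikov}
defined its periods using the de Rham complex.

These constructions do not attach a category to any point other than the
origin. The base is only formal. Moreover, a Maurer--Cartan element gives a
curved deformation of $\Perf(X)$, and curved deformations can lose all of their
objects~\cite{kln}. In this note we remove both difficulties in all even
degrees greater than $2$.

Let $k$ be a noetherian commutative $\QQ$-algebra. An {\bf even base} is a
commutative graded $k$-algebra $R=k\oplus R^{-2}\oplus R^{-4}\oplus\cdots$ whose
graded pieces are finitely generated projective $k$-modules. Polynomial rings
are the main examples. A {\bf deformation} of a smooth $k$-scheme $X$ over $R$
is a Maurer--Cartan element $\gamma$ of the Hochschild cochain complex of $X$
with coefficients in $R^{<0}$. A variable of degree $-d$ is then coupled to
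$\HH^{d+2}(X/k)$. In Section~\ref{sec:background} we recall how $\gamma$ defines
an $R$-linear deformation $\D(X_\gamma)$ of the quasi-coherent derived category
$\D(X)$. Write $\Perf(X_\gamma)$ for its subcategory of compact objects.

\begin{theorem}\label{thm:main}
Let $X$ be a smooth separated $k$-scheme with a good cover,\footnote{See
Definition~\ref{def:good}. Over a field, every smooth variety has one.} and let
$\gamma$ be a deformation of $X$ over an even base $R$.
\begin{enumerate}
\item[{\rm (a)}] For each closed subset $Z\subseteq X$, the subcategory
$\D_Z(X_\gamma)$ of objects supported on $Z$ is generated by objects of
$\Perf(X_\gamma)$. In particular, $\D(X_\gamma)$ is compactly generated and
$\Perf(X_\gamma)\otimes_Rk\we\Perf(X)$.
\item[{\rm (b)}] The category $\Perf(X_\gamma)$ is smooth over $R$. It is proper
over $R$ if $X$ is proper over $k$.
\item[{\rm (c)}] The map
$\K(\Perf(X_\gamma))\to\lim_m\K(\Perf(X_\gamma)\otimes_R\tau_{\leq m}R)$ is an
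equivalence, and the square
\[
\begin{CD}
\K(\Perf(X_\gamma))_\QQ @>>> \HC^-(\Perf(X_\gamma)/\QQ)\\
@VVV @VVV\\
\K(X)_\QQ @>>> \HC^-(X/\QQ)
\end{CD}
\]
is cartesian.
\end{enumerate}
\end{theorem}

Part (c) says that in these directions formal $K$-theory classes are always
algebraic. For ordinary deformations, the corresponding algebraization problem
is the step left open in~\cite{bek}.

Since $R$ is not completed, we can reduce the grading modulo $2$ and evaluate at
any point of $\Spec R$. We call reduction of the grading {\bf folding}.

\begin{theorem}\label{thm:cy}
Let $S$ be a smooth complex variety and $\Xscr\to S$ a smooth projective
morphism whose fibers are connected with trivial canonical bundle. Let $X$ be
the fiber over $s\in S(\CC)$. Let $M$ be the total space of the vector bundle
$\bigoplus_{j\geq 2}\HH^{2j}(\Xscr/S)$. After shrinking $S$ around $s$, there is
a smooth and proper $\ZZ/2$-graded dg category $\Cscr$ over $M$ with the
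following properties.
\begin{enumerate}
\item[{\rm (a)}] On the zero section, $\Cscr$ is the folding of $\Perf(\Xscr)$,
and its first-order term normal to the zero section is the tautological class.
Thus, if $\H^2(X,\Oscr_X)=0$ and $T_sS\to\H^1(X,T_X)$ is an isomorphism, then the
Kodaira--Spencer map is an isomorphism
$T_sM\iso\bigoplus_{j\geq 1}\HH^{2j}(X)$.
\item[{\rm (b)}] For every $c\in M(\CC)$, both $\dim_\CC\HH_*(\Cscr_c)$ and
$\dim_{\CC((u))}\HP_*(\Cscr_c)$ equal $\dim\H^*_{\mathrm{dR}}(X)$. In particular,
the Hodge-to-de Rham spectral sequence of $\Cscr_c$ degenerates.
\item[{\rm (c)}] If $\dim X=4$ and $c$ is a very general point over $s$, then the
Euler form of $\Cscr_c$ is identically zero.
\end{enumerate}
\end{theorem}

When $\H^2(X,\Oscr_X)=0$, a family as in (a) exists by the
Bogomolov--Tian--Todorov theorem. The only even direction then missing from $M$
is $\HH^0(X)=\CC$, which adds a scalar to the curvature. Part (c) shows that
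Theorem~\ref{thm:main} cannot be proved by lifting line bundles, points, or any
other objects with nonzero numerical class.

The new ingredient is local. We prove in Theorem~\ref{thm:matrix} that a
deformation of a smooth algebra $B$ over $R$, although usually nontrivial,
always embeds in a graded matrix algebra over the trivial deformation
$B\otimes_kR$. Koszul complexes can then be imported from $B\otimes_kR$.

\begin{remark}
\begin{enumerate}
\item[(i)] To\"en~\cite{toen} proves compact generation for categories which are
linear over $X$ and have local generators. This covers the gerbe directions
$\H^q(X,\Oscr_X)$, and the same gluing argument applies to any Zariski locally
trivial deformation. The essential case of Theorem~\ref{thm:main} is therefore
that of polyvector fields, where functions on $X$ are no longer central. Our
model for $\D(X_\gamma)$ and the use of Rouquier's gluing theorem are taken from
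Lowen and Van den Bergh~\cite{lv1,lv2}, who treat infinitesimal deformations in
degree $2$. Blanc, Katzarkov, and Pandit~\cite{bkp} find generators in formal
deformations over $k[[t]]$, but the generic fiber of the resulting category can
be zero. See~\cite{ll} for another approach to curvature, and~\cite{morimura}
for the classical directions in the Calabi--Yau case.
\item[(ii)] We do not treat classes of odd degree, the noncommutative directions
in $\HH^2$, or deformations of arbitrary smooth proper categories. We do not
compare the Hodge filtration on $\HP(\Cscr_c)$ with Barannikov's periods. Nor do
our results settle the two main problems about $\HP$ as an invariant of
categories, namely the derived invariance of Hodge numbers (see~\cite{abuaf} for
recent progress) and the existence of a natural rational lattice~\cite{kkp}.
\end{enumerate}
\end{remark}

\paragraph{Outline.} Section~\ref{sec:background} sets up the deformed
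categories. The matrix embedding and the affine case of
Theorem~\ref{thm:main}(a) are in Section~\ref{sec:affine}. We glue in
Section~\ref{sec:general} and prove Theorem~\ref{thm:cy} in
Section~\ref{sec:cy}.

\paragraph{Conventions and notation.} Gradings are cohomological, and
$\pi_m=\H^{-m}$. The words ``connective'' and ``bounded below'' and the
truncations $\tau_{\leq m}$ refer to $\pi_*$. We write $\D(A)$ for the derived
$\infty$-category of left $A$-modules. Small stable categories are idempotent
complete. All $A_\infty$-algebras without curvature are unital in cohomology,
and we regard them as dg algebras up to quasi-isomorphism; the same applies to
categories and morphisms. Brackets are graded commutators. Signs are those of
the bar construction, so that the Maurer--Cartan equation of a curved
$A_\infty$-algebra is $\sum_{j\geq 0}\mu_j(y,\ldots,y)=0$.

\section{Background on deformations}\label{sec:background}

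Fix $k$, an even base $R$, and a smooth separated $k$-scheme $X$ of relative
dimension $n$. Given opens $U_1,\ldots,U_r$, let $I$ be the set of nonempty
subsets of $\{1,\ldots,r\}$, and for $i\in I$ put $U_i=\bigcap_{s\in i}U_s$ and
$B_i=\Oscr(U_i)$.

\begin{definition}\label{def:good}
A finite affine open cover $U_1,\ldots,U_r$ of $X$ is {\bf good} if each $U_s$ is
\'etale over $\mathbb{A}^n_k$ and each $B_i$ is projective as a $k$-module.
\end{definition}

If $X$ is proper with geometrically connected fibers, good covers exist Zariski
locally on $\Spec k$. Indeed, near a given point we can arrange that each
$U_i\to\Spec k$ is surjective, and a smooth algebra with geometrically integral
fibers is a projective module~\cite[I.3.3.1]{rg}.

Fix a good cover. Let $\afr$ be the $k$-linear category with object set $I$,
with $\afr(i,l)=B_l$ for $i\subseteq l$, and with $\afr(i,l)=0$ otherwise. A
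covariant $\afr$-module $F$ is {\bf quasi-coherent} if
$B_l\otimes_{B_i}F(i)\to F(l)$ is an isomorphism whenever $i\subseteq l$. These
modules are the quasi-coherent sheaves on $X$, and $\D(X)\subseteq\D(\afr)$ is
the subcategory of complexes with quasi-coherent cohomology. Restriction to
this subcategory identifies the Hochschild complex $C^*(\afr/k)$ with that of
$X$, compatibly with the dg Lie structures~\cite[Sections 6 and 7]{lv1}. We use
$C^*(\afr/k)$ as our model.

\begin{definition}
A {\bf deformation} of $X$ over $R$ is a Maurer--Cartan element
$\gamma=(\gamma_2,\gamma_4,\ldots)$ with
$\gamma_d\in C^{d+2}(\afr/k)\otimes_kR^{-d}$. Equivalently, it is an $R$-linear
$A_\infty$-structure $\afr_\gamma$ on $\afr\otimes_kR$ in which $m_2$ is the given
composition, $m_{d+2}=\gamma_d$, and the other operations vanish. We let
$\D(X_\gamma)\subseteq\D(\afr_\gamma)$ be the full subcategory of modules $N$ for
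which every $\afr$-module $\pi_mN$ is quasi-coherent. It contains the
subcategory $\D_Z(X_\gamma)$ where every $\pi_mN$ is supported on $Z$.
\end{definition}

These subcategories are stable and closed under colimits. Their formation
commutes with change of $k$ and of $R$, because a module over
$\afr_\gamma\otimes_RR'$ is quasi-coherent exactly when its restriction to
$\afr_\gamma$ is. In particular, $\D(X_\gamma)\otimes_Rk\we\D(X)$. Put
$A_i=\afr_\gamma(i,i)$, a connective $R$-algebra with $\pi_*A_i=B_i\otimes_kR$.

\begin{lemma}\label{lem:loc}
Evaluation $j_i^*\colon\D(X_\gamma)\to\D(A_i)$ has a fully faithful,
colimit-preserving, $R$-linear right adjoint $j_{i*}$. The sheaf $\pi_mj_{i*}N$
is the pushforward of $\pi_mN$ along $U_i\subseteq X$.
\end{lemma}

\begin{proof}
Let $J=\{l\in I:l\supseteq i\}$. For $l\in J$, the module
$\pi_*\afr_\gamma(i,l)=B_l\otimes_kR$ is flat over $\pi_*A_i$. Hence
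$N\mapsto\widetilde N=\afr_\gamma(i,-)\otimes_{A_i}N$ is an equivalence from
$\D(A_i)$ to the category of modules over $\afr_\gamma|_J$ with quasi-coherent
homotopy. Let $j_{i*}N$ be the right Kan extension of $\widetilde N$ to $I$. For
any $l\in I$, composition with $1\in\afr(l,l\cup i)$ gives an equivalence
$\afr_\gamma(l\cup i,-)|_J\we\afr_\gamma(l,-)|_J$. So the map
$(j_{i*}N)(l)\to(j_{i*}N)(l\cup i)=\widetilde N(l\cup i)$ is an equivalence. This
gives the formula for $\pi_m$, and shows that $j_{i*}$ lands in $\D(X_\gamma)$,
is fully faithful, and preserves colimits. A colimit-preserving right adjoint
of an $R$-linear functor is $R$-linear.
\end{proof}

Write $L_i=j_{i*}j_i^*$. By the lemma, $L_i$ preserves every $\D_Z(X_\gamma)$, and
$L_iL_l\we L_{i\cup l}$.

\begin{remark}\label{rem:cech}
Composing the arrows $\id\to L_s$ for $s=1,\ldots,r$ gives a cube of functors
with vertices $\id$ and the $L_i$. Its total fiber is the composite of the
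functors $\mathrm{fib}(\id\to L_s)$. This takes values in objects with empty
support, so it is zero. Thus $\id\we\lim_{i\in I}L_i$.
\end{remark}

We will also need homotopy transfer in the presence of curvature. This is
standard over a field; see~\cite[Section 5.4]{fooo}. For a graded $k$-module $C$
we write $C\widehat\otimes R$ for the product of the $C\otimes_kR^{-d}$ in graded
modules. If $g_j$ is an $R$-multilinear operation with $j$ inputs, then
$g_{j,d}$ denotes its component with coefficients in $R^{-d}$.

\begin{lemma}\label{lem:transfer}
Let $(C,\delta)$ be a dg $k$-algebra, $H$ a graded $k$-algebra which is
projective over $k$, and $H\to C$ an $A_\infty$-quasi-isomorphism. Suppose that
$C\widehat\otimes R$ has an $R$-linear curved dg structure which reduces to $C$
modulo $R^{<0}$. Then there are a curved $A_\infty$-structure $(\mu_j)_{j\geq 0}$
on $H\widehat\otimes R$ and a curved $A_\infty$-morphism
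$(f_j)_{j\geq 0}\colon H\widehat\otimes R\to C\widehat\otimes R$, both $R$-linear,
which reduce to the given data.
\end{lemma}

\begin{proof}
Order the pairs $(j,d)$ first by $d$ and then by $j$. The terms with $d=0$ are
given, and $\mu_{0,0}=\mu_{1,0}=0$ and $f_{0,0}=0$. Let $b_H$, $b_C$, and $f$
denote the maps induced on bar constructions, and put $\Theta=b_Cf-fb_H$.
Suppose that the components of $\Theta$ and of $b_H^2$ vanish before $(j,d)$.
The identity $b_C\Theta+\Theta b_H=-fb_H^2$ then gives
$\delta\Theta_{j,d}=\pm f_{1,0}\circ(b_H^2)_{j,d}$. Since $f_{1,0}$ is injective
on cohomology, $(b_H^2)_{j,d}=0$ and $\Theta_{j,d}$ takes values in cocycles.
Now $\Theta_{j,d}$ is the sum of $\pm\delta f_{j,d}\pm f_{1,0}\mu_{j,d}$ and of
terms already chosen. As $H^{\otimes j}$ is projective and $f_{1,0}$ is a
quasi-isomorphism, we can choose $\mu_{j,d}$ and $f_{j,d}$ so that
$\Theta_{j,d}=0$.
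\end{proof}

\section{The affine case}\label{sec:affine}

Let $B$ be an \'etale $k[x_1,\ldots,x_n]$-algebra which is projective over $k$,
and let $A=(B\otimes_kR,m_2,m_4,\ldots)$ be a deformation of $B$ over $R$.

Let $\Cl$ be the graded Clifford algebra over $\QQ$ with generators $p_{ab}$ of
degree $-1$ and $q_{ab}$ of degree $1$, for $1\leq a<b\leq n$. The relations are
$[p_{ab},q_{ab}]=1$, with all other brackets of generators zero. It is the
endomorphism algebra of the exterior algebra on the $q_{ab}$. Tensor products
with $\Cl$ are over $\QQ$.

\begin{theorem}\label{thm:matrix}
There is an $R$-linear $A_\infty$-morphism
$\varphi\colon A\to\Cl\otimes B\otimes_kR$ with $\varphi_1(a)=1\otimes a$. Here the
target has zero differential and no higher products.
\end{theorem}

\begin{example}
Consider the exterior algebra on $\xi_1,\ldots,\xi_4$, with curvature
$h=t\xi_1\xi_2\xi_3\xi_4$ and $|t|=-2$. It models the deformation of
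$\mathbb{A}^4$ along $\partial_1\wedge\cdots\wedge\partial_4$. The degree $1$
element $y=p_{12}\xi_1\xi_2-tq_{12}\xi_3\xi_4$ satisfies $h+y^2=0$. This is a
matrix factorization in the sense of Eisenbud~\cite{eisenbud}, in which both
factors are nilpotent. The curvature $t\xi_1\xi_2$ of a Poisson deformation is
not a product of two even nilpotent elements, and this is why degree $2$ is
different.
\end{example}

In general the differential and the products are deformed along with the
curvature, and such a factorization must be corrected repeatedly. The next
lemma provides the corrections. Let $W$ be the $\QQ$-vector space with basis
$\xi_1,\ldots,\xi_n$.

\begin{lemma}\label{lem:koszul}
The Koszul complex
\[
\Lambda^{e+1}(\Lambda^2W)\otimes\Lambda^{w-2}W\longrightarrow
\Lambda^{e}(\Lambda^2W)\otimes\Lambda^{w}W\longrightarrow
\Lambda^{e-1}(\Lambda^2W)\otimes\Lambda^{w+2}W
\]
of the elements $\xi_a\xi_b\in\Lambda W$ is exact if $w\geq e+2$.
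\end{lemma}

\begin{proof}
This is a complex of polynomial functors of $W$, homogeneous of degree
$N=2e+w$. In characteristic zero it suffices to check exactness on the
multilinear weight space for $W=\QQ^N$. The middle term then has a basis indexed
by the sets of $e$ disjoint pairs in $\{1,\ldots,N\}$, and the differential
deletes a pair. So the homology is $\widetilde\H_{e-1}(\mathsf{M}_N;\QQ)$, where
$\mathsf{M}_N$ is the matching complex of the complete graph on $N$ vertices.
This complex is $(\lfloor(N+1)/3\rfloor-2)$-connected
by~\cite[Theorem 4.1]{blvz}. The homology therefore vanishes if
$3(e+1)\leq N+1$, that is, if $w\geq e+2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:matrix}]
We first write the problem as a Maurer--Cartan equation. Let $C=C^*(B/k)$ be the
algebra of Hochschild cochains under cup product. The convolution algebra of
$R$-linear maps from the bar construction of $A$ to $B\otimes_kR$ is
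$C\widehat\otimes R$, with a differential $\partial$ induced by the operations of
$A$. An $A_\infty$-morphism $A\to\Cl\otimes B\otimes_kR$ is an element
$\tau\in\Cl\otimes C\widehat\otimes R$ of degree $1$, without component in $C^0$,
such that $\partial\tau+\tau^2=0$. Let $\tau_0\in C^1$ be the identity of $B$, and
put
\[
h=\partial\tau_0+\tau_0^2,\qquad D=\partial+[\tau_0,-].
\]
Then $(C\widehat\otimes R,D,h)$ is a curved dg algebra which reduces to $C$ with
its Hochschild differential. We need a solution of $h+Dx+x^2=0$ in
$\Cl\otimes C^{\geq 2}\widehat\otimes R$, for then $\tau=\tau_0+x$ is the desired
morphism.

The dg algebra $C$ is formal. Indeed, it computes the derived endomorphisms of
$B$ over $B\otimes_kB$, and hence over the completion $B[[z_1,\ldots,z_n]]$ along
the diagonal. The algebra $H=B\otimes\Lambda W$, with $W$ in degree $1$, acts by
contractions on the Koszul complex of $z_1,\ldots,z_n$, and this action is a
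quasi-isomorphism onto the endomorphism algebra. Since $H$ is projective over
$k$, there is an $A_\infty$-quasi-isomorphism $H\to C$. Choose $\mu$ and $f$ as
in Lemma~\ref{lem:transfer}, and extend them to
\[
E=\Cl\otimes H\otimes_kR
\]
by multiplying the Clifford factors. No completion is needed, as $\Cl\otimes H$
is bounded. The only operation with $d=0$ is the product $\mu_{2,0}$, and all
others have $d\geq 2$. Put $\Phi(y)=\sum_{j\geq 0}\mu_j(y,\ldots,y)$.

Let $\Cl_{\leq c}$ be the span of the products of at most $c$ generators. Then
$[\Cl_{\leq c},\Cl_{\leq c'}]\subseteq\Cl_{\leq c+c'-2}$. Consider the subspaces
\[
P=\bigoplus_{w\geq 2}\Cl_{\leq w-1}\otimes H^w\otimes_kR,\qquad
Q=\bigoplus_{w\geq 4}\Cl_{\leq w-4}\otimes H^w\otimes_kR
\]
of $E$. We make two claims.
\begin{enumerate}
\item[(1)] If $y\in P$ has degree $1$, then $\Phi(y)$ is a finite sum and lies in
$Q$.
\item[(2)] Let $y_0=\sum_{a<b}p_{ab}\xi_a\xi_b\in P$. Every $o\in Q$ with
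$[y_0,o]=0$ is of the form $[y_0,z]$ with $z\in P$.
\end{enumerate}

For (1), apply $\mu_{j,d}$ to inputs in
$\Cl_{\leq w_\nu-1}\otimes H^{w_\nu}\otimes_kR$, for $\nu=1,\ldots,j$. Since
$\mu_j$ has degree $2-j$, the output lies in
$\Cl_{\leq c}\otimes H^w\otimes_kR$, where
\[
c=\sum_\nu(w_\nu-1),\qquad w=2+d+\sum_\nu(w_\nu-1).
\]
As $j\leq w\leq n$ for a nonzero output, the sum is finite. If $d\geq 2$, then
$c\leq w-4$. The remaining term of $\Phi(y)$ is $y^2=\frac12[y,y]$. Because
$H\otimes_kR$ is graded commutative, this bracket is computed in the Clifford
factor. It lowers the filtration from $c=w-2$ to $w-4$, which proves (1).

For (2), identify $\Cl$ with $\Lambda(p)\otimes\Lambda(q)$ by writing the $p_{ab}$
to the left of the $q_{ab}$. Then $\Cl_{\leq c}$ is the sum of the
$\Lambda^g(p)\otimes\Lambda^e(q)$ with $g+e\leq c$, and
$[y_0,-]=\sum\xi_a\xi_b\,\partial/\partial q_{ab}$. So $(E,[y_0,-])$ is the tensor
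product of $\Lambda(p)\otimes B\otimes_kR$ with the complex of
Lemma~\ref{lem:koszul}. We may assume that $o$ has a single tridegree $(g,e,w)$,
with $g+e\leq w-4$. By the lemma, $o=[y_0,z]$ with $z$ of tridegree
$(g,e+1,w-2)$. Since $w-2\geq 2$ and $g+e+1\leq(w-2)-1$, we have $z\in P$.

We now solve $\Phi(y)=0$ by induction on the degree in $R$. The $p_{ab}$
anticommute, so $y_0^2=0$, and $\Phi(y_0)$ vanishes modulo $R^{\leq-2}$. Suppose
that $y\in P$ has degree $1$, that $y\equiv y_0$ modulo $R^{<0}$, and that
$\Phi(y)$ vanishes modulo $R^{\leq-d}$ for some $d\geq 2$. Let $o$ be the component
of $\Phi(y)$ with coefficients in $R^{-d}$. It lies in $Q$ by (1). The lowest
term of the Bianchi identity
\[
\sum\mu_j(y,\ldots,y,\Phi(y),y,\ldots,y)=0
\]
is $[y_0,o]=0$. By (2), there is $z\in P$ of degree $1$, with coefficients in
$R^{-d}$, such that $[y_0,z]=-o$. Then $\Phi(y+z)$ vanishes modulo
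$R^{\leq-d-2}$. Since $\Cl\otimes H$ is bounded and $\Phi(y)$ has degree $2$, we
reach an exact solution $y\in P$ after finitely many steps.

Finally, put $x=\sum_{j\geq 0}f_j(y,\ldots,y)$. On inputs as above, $f_{j,d}$ takes
values in $\Cl\otimes C^w\otimes_kR$ with $w=1+d+\sum_\nu(w_\nu-1)$. Only finitely
many terms contribute for each $w$, so $x$ is defined and solves
$h+Dx+x^2=0$. Each term has $j\geq 1$ or $d\geq 2$, and hence $w\geq 2$.
\end{proof}

The next argument shows that $\varphi$ is descendable, in a noncommutative
version of the sense of~\cite{mathew}.

\begin{corollary}\label{cor:affine}
For every closed $Z\subseteq\Spec B$, the category $\D_Z(A)$ is generated by a
perfect $A$-module.
\end{corollary}

\begin{proof}
Put $T=\Cl\otimes B\otimes_kR$, and let $F$ be the fiber of
$\varphi\colon A\to T$, viewed as a module over $A\otimes_RA^\op$. The map
$\pi_*\varphi$ is the inclusion of the central subalgebra $B\otimes_kR$. So
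$F\to A$ is zero on homotopy, and $\pi_*F$ is a finite sum of shifts of the
diagonal bimodule $B\otimes_kR$. By the K\"unneth formula, $\pi_*(F^{\otimes_Am})$
is also such a sum, and each map in
\[
F^{\otimes_A(n+1)}\to F^{\otimes_An}\to\cdots\to F\to A
\]
is zero on homotopy. The diagonal has projective dimension at most $n$ over
$\pi_*(A\otimes_RA^\op)=B\otimes_kB\otimes_kR$. The ghost
lemma~\cite{christensen} says that a composite of $n+1$ maps which vanish on
homotopy is null if the homotopy of its source has projective dimension at most
$n$. Thus $F^{\otimes_A(n+1)}\to A$ is null.

It follows that any $A$-module $N$ is a retract of an iterated extension of the
modules
\[
T\otimes_AF^{\otimes_Am}\otimes_AN,\qquad 0\leq m\leq n.
\]
These are restrictions of $T$-modules. Their homotopy groups are, as
$B$-modules, finite sums of shifts of $\pi_*N$. Therefore $\D_Z(A)$ is generated
by the restrictions of objects of $\D_Z(T)$.

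Now $T$ is a dg algebra over $B$. If $K$ is the Koszul complex on generators of an
ideal defining $Z$, then $T\otimes_BK$ generates $\D_Z(T)$. Restriction preserves
colimits, so $T\otimes_BK$ generates $\D_Z(A)$. It is perfect over $A$ because
$\pi_*T$ is finite free over $\pi_*A$.
\end{proof}

\section{The general case}\label{sec:general}

We glue using the following case of Rouquier's
theorem~\cite[Theorem 5.15]{rouquier}. Let $L_1,\ldots,L_r$ be jointly
conservative, colimit-preserving localization functors on a cocomplete stable
category $\Tscr$, each of which preserves the kernels of the others. Suppose
that, for each $s$ and each set $\Sigma$ of other indices, the category
\[
L_s\Tscr\cap\bigcap_{s'\in\Sigma}\ker L_{s'}
\]
is generated by objects which are compact in $L_s\Tscr$. Then $\Tscr$ is
compactly generated, and an object is compact if and only if its image in each
$L_s\Tscr$ is compact.

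Write $\Dscr=\D(X_\gamma)$ and $\Dscr_Z=\D_Z(X_\gamma)$.

\begin{lemma}\label{lem:gen}
An object $N$ of $\Dscr$ is compact if and only if each $j_s^*N$ is perfect. The
category $\Dscr_Z$ is generated by such objects.
\end{lemma}

\begin{proof}
Take $\Tscr=\Dscr_Z$. By Lemma~\ref{lem:loc}, the categories in Rouquier's
hypothesis have the form $\D_{Z'}(A_s)$ with $Z'\subseteq U_s$ closed.
Corollary~\ref{cor:affine} shows that they are generated by perfect modules. So
$\Dscr_Z$ is compactly generated, and its compact objects are those which are
perfect on each $U_s$. The case $Z=X$ gives the first assertion.
\end{proof}

\begin{lemma}\label{lem:smooth}
The category $\Perf(X_\gamma)$ is smooth over $R$, and it is proper if $X$ is.
\end{lemma}

\begin{proof}
Smoothness means that $\id$ is compact among colimit-preserving $R$-linear
endofunctors $G$ of $\Dscr$. By Remark~\ref{rem:cech}, $G$ is naturally the finite
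limit of the functors $L_iGL_l$. By adjunction,
\[
\Hom(\id,L_iGL_l)\we\Hom(j_i^*j_{l*},\,j_i^*Gj_{l*}).
\]
It suffices to show that $j_i^*j_{l*}$ is given by a perfect
$A_i\otimes_RA_l^\op$-module. The homotopy of this bimodule is
$B_{i\cup l}\otimes_kR$. Since $X$ is smooth and separated,
$U_i\cap U_l\to U_i\times_kU_l$ is a regular closed immersion. So
$B_{i\cup l}\otimes_kR$ has a finite resolution by finitely generated projective
modules over $B_i\otimes_kB_l\otimes_kR$, and the bimodule is perfect.

Suppose that $X$ is proper, and let $N,N'\in\Perf(X_\gamma)$. The $R$-module
$\Hom(N,N')$ is a finite limit of the $\Hom_{A_i}(j_i^*N,j_i^*N')$. These are
bounded below, since $A_i$ is connective and the modules are perfect. By
compactness of $N$,
\[
\Hom(N,N')\otimes_Rk\we\Hom_X(N\otimes_Rk,N'\otimes_Rk),
\]
which is perfect over $k$. A bounded below module over a connective ring is
perfect as soon as its base change to $\pi_0$ is. Hence $\Hom(N,N')$ is perfect.
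\end{proof}

\begin{lemma}\label{lem:descent}
For any localizing invariant $\mathrm{E}$, we have
$\mathrm{E}(\Perf(X_\gamma))\we\lim_{i\in I}\mathrm{E}(\Perf(A_i))$.
\end{lemma}

\begin{proof}
Put $L_\emptyset=\id$. For each closed $Z$, the categories $L_i\Dscr_Z$ form a cube
under the localization functors. By Lemma~\ref{lem:gen} and
Corollary~\ref{cor:affine}, the localization sequence
\[
L_i\Dscr_{Z\smallsetminus U_s}\to L_i\Dscr_Z\to L_{i\cup\{s\}}\Dscr_Z
\]
consists of compactly generated categories and of functors which preserve
compact objects. Apply $\mathrm{E}$ to the compact objects. Taking fibers in the
direction $s$ then replaces $Z$ by $Z\smallsetminus U_s$. Starting with $Z=X$ and
doing this for every $s$, we find that the total fiber is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Parts (a) and (b) follow from Lemmas~\ref{lem:gen} and~\ref{lem:smooth} and the
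equivalence $\Dscr\otimes_Rk\we\D(X)$. Lemma~\ref{lem:descent} applies compatibly
over the even bases $R$, $\tau_{\leq m}R$, and $k$. It reduces (c) to the
corresponding statements for the connective $\QQ$-algebras $A_i$. The first
holds because the connectivity of $\K(A_i)\to\K(A_i\otimes_R\tau_{\leq m}R)$ tends
to infinity with $m$. The second is Goodwillie's theorem~\cite{goodwillie} for
$A_i\to\pi_0A_i$.
\end{proof}

\section{The Calabi--Yau case}\label{sec:cy}

We use the extended Bogomolov--Tian--Todorov theorem: if $X$ is a smooth
projective complex variety with trivial canonical bundle, then its Hochschild dg
Lie algebra is homotopy abelian. See~\cite{bk} for polyvector fields
and~\cite{kkp,iwanari} for Hochschild cochains. In particular, a Maurer--Cartan
element over a graded Artin algebra lifts along every small extension.

\begin{proof}[Proof of Theorem~\ref{thm:cy}]
Shrink $S=\Spec k$ so that $\Xscr$ has a good cover and $\omega_{\Xscr/S}$ is
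trivial. By the Hochschild--Kostant--Rosenberg theorem, $\HH^*(\Xscr/S)$ is a sum
of the modules
$\H^q(\Xscr,\Lambda^pT_{\Xscr/S})\iso\H^q(\Xscr,\Omega^{n-p}_{\Xscr/S})$. So it is
finitely generated projective and commutes with base change. Let
\[
R=\Sym_k\Big(\bigoplus_{j\geq 2}\HH^{2j}(\Xscr/S)^\vee\Big),
\]
with the $j$th summand in degree $2-2j$. As an ungraded ring, $R=\Oscr(M)$.

We construct $\gamma_d$ by induction on $d$. The obstruction to its existence lies
in $\HH^{d+3}(\Xscr/S)\otimes_kR^{-d}$. It vanishes at each closed point of $S$ by
the theorem just recalled, so it is zero. The part of $\gamma_d$ which is linear
in the generators of $R$ is a cocycle, and we may add any cocycle to $\gamma_d$.
We choose this part to represent the tautological class.

By Theorem~\ref{thm:main}, $\Perf(\Xscr_\gamma)$ is smooth and proper over $R$. A
smooth category has a single generator, so $\Perf(\Xscr_\gamma)\we\Perf(\mathcal A)$
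for a smooth and proper dg $R$-algebra $\mathcal A$, which we take to be
cofibrant. Folding commutes with tensor products and preserves perfect modules.
So the folding of $\mathcal A$ is smooth and proper over $\Oscr(M)$, and we let
$\Cscr$ be its category of perfect modules. The first assertion of (a) holds by
construction. If $\H^2(X,\Oscr_X)=0$, then
$\H^0(X,\Lambda^2T_X)\iso\H^0(X,\Omega_X^{n-2})$ vanishes by Hodge symmetry and
Serre duality. Thus $\HH^2(X)=\H^1(X,T_X)$, which gives the second assertion.

For (b) and (c) we may assume that $c$ lies over $s$, as the Betti numbers of the
fibers of $\Xscr$ are constant. Let $|\beta|=-2$, and change base along the graded
map $R\to\CC[\beta]$ which sends $\rho\in R^{-d}$ to $\rho(c)\beta^{d/2}$. We keep
the notation $\gamma$ and $\mathcal A$. The folding of $\mathcal A$ is now a family
$\mathcal A_\lambda$, for $\lambda\in\mathbb{A}^1$. The fiber at $0$ gives the
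folding of $\Perf(X)$, and the fiber at $1$ gives $\Cscr_c$. Equivalently,
$\Cscr_c$ is the $2$-periodic category
$\Perf(X_\gamma)\otimes_{\CC[\beta]}\CC[\beta^{\pm1}]$.

To prove (b), put $h(\lambda)=\dim_\CC\HH_*(\mathcal A_\lambda)$ and
$p(\lambda)=\dim_{\CC((u))}\HP_*(\mathcal A_\lambda)$. Then
$p(\lambda)\leq h(\lambda)$, with equality exactly when the spectral sequence
degenerates. Since $\HH_*(\mathcal A/\CC[\beta])$ is a finitely generated graded
$\CC[\beta]$-module, $h(1)\leq h(0)$. Hodge theory gives
$h(0)=p(0)=\dim\H^*_{\mathrm{dR}}(X)$. It remains to see that $p$ is constant.

The relative periodic cyclic homology $V$ of the folded family is finitely
generated over the noetherian domain $\CC[\beta]((u))$. After choosing a basis of
$\mathcal A$ over $\CC[\beta]$, Getzler's formula~\cite{getzler} gives a connection
$\nabla$ on $V$ along $\partial/\partial\beta$. The $(\beta-\lambda)$-power torsion
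submodule $V'$ is stable under $\nabla$. If $(\beta-\lambda)^mV'=0$ with $m\geq 1$,
then the Leibniz rule gives $m(\beta-\lambda)^{m-1}V'=0$. Hence $V'=0$. It follows
that $\HP_*(\mathcal A_\lambda)=V/(\beta-\lambda)V$ and that $V$ is free at the
prime $(\beta-\lambda)$. So $p(\lambda)$ is the generic rank of $V$.

To prove (c), let $v\in\HH^4(X)$ be the corresponding component of $c$. It is the
class of the coefficient of $\beta$ in $\gamma$. Let $N\in\Perf(X_\gamma)$, with
reduction $N_0\in\Perf(X)$. Represent $N$ by an $A_\infty$-module which is free
over $\CC[\beta]$. The coefficient of $\beta$ in the module equations shows that
the class $v_{N_0}\in\Ext^4(N_0,N_0)$ induced by $v$ is zero. Serre duality
identifies $\HH^4(X)$ with the dual of $\HH_0(X)$, and the Serre trace of
$v_{N_0}$ is $\langle v,\ch(N_0)\rangle$; see~\cite{cw,caldararu}. There are only
countably many Chern characters. So for very general $v$ we get $\ch(N_0)=0$
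for all $N$.

For $N,N'\in\Perf(X_\gamma)$, the perfect $\CC[\beta]$-module $\Hom(N,N')$ has the
same Euler characteristic at $\beta=1$ as at $\beta=0$. The latter is
$\chi(N_0,N'_0)$, which vanishes by Riemann--Roch. It remains to show that
$\K_0(\Perf(X_\gamma))\to\K_0(\Cscr_c)$ is surjective. The cokernel injects into
$\K_{-1}$ of the category of $\beta$-power torsion objects of $\Perf(X_\gamma)$.
The rings $\pi_*A_i=B_i[\beta]$ are regular, so by Lemma~\ref{lem:gen} these are
exactly the objects with bounded coherent homotopy sheaves. This category has a
bounded $t$-structure, and its $\K_{-1}$ vanishes by~\cite[Theorem 1.1]{agh}.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{abuaf} R.~Abuaf, \emph{Derived invariance of holomorphic two-forms and
homological motives of stably holomorphically symplectic varieties},
arXiv:2611.11708.

\bibitem{antieau} B.~Antieau, \emph{Periodic cyclic homology and derived de Rham
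cohomology}, Ann. K-Theory \textbf{4} (2019), 505--519.

\bibitem{agh} B.~Antieau, D.~Gepner, and J.~Heller, \emph{$K$-theoretic
obstructions to bounded $t$-structures}, Invent. Math. \textbf{216} (2019),
241--300.

\bibitem{barannikov} S.~Barannikov, \emph{Quantum periods, I. Semi-infinite
variations of Hodge structures}, Int. Math. Res. Not. (2001), 1243--1264.

\bibitem{bk} S.~Barannikov and M.~Kontsevich, \emph{Frobenius manifolds and
formality of Lie algebras of polyvector fields}, Int. Math. Res. Not. (1998),
201--215.

\bibitem{blvz} A.~Bj\"orner, L.~Lov\'asz, S.~Vre\'cica, and R.~\v{Z}ivaljevi\'c,
\emph{Chessboard complexes and matching complexes}, J. London Math. Soc. (2)
\textbf{49} (1994), 25--39.

\bibitem{bkp} A.~Blanc, L.~Katzarkov, and P.~Pandit, \emph{Generators in formal
deformations of categories}, Compos. Math. \textbf{154} (2018), 2055--2089.

\bibitem{bek} S.~Bloch, H.~Esnault, and M.~Kerz, \emph{Deformation of algebraic
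cycle classes in characteristic zero}, Algebr. Geom. \textbf{1} (2014), 290--310.

\bibitem{caldararu} A.~C\u{a}ld\u{a}raru, \emph{The Mukai pairing, II. The
Hochschild--Kostant--Rosenberg isomorphism}, Adv. Math. \textbf{194} (2005),
34--66.

\bibitem{cw} A.~C\u{a}ld\u{a}raru and S.~Willerton, \emph{The Mukai pairing, I. A
categorical approach}, New York J. Math. \textbf{16} (2010), 61--98.

\bibitem{christensen} J.~D.~Christensen, \emph{Ideals in triangulated categories:
phantoms, ghosts and skeleta}, Adv. Math. \textbf{136} (1998), 284--339.

\bibitem{eisenbud} D.~Eisenbud, \emph{Homological algebra on a complete
intersection, with an application to group representations}, Trans. Amer. Math.
Soc. \textbf{260} (1980), 35--64.

\bibitem{fooo} K.~Fukaya, Y.-G.~Oh, H.~Ohta, and K.~Ono, \emph{Lagrangian
intersection Floer theory: anomaly and obstruction}, AMS/IP Stud. Adv. Math.
\textbf{46}, 2009.

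\bibitem{getzler} E.~Getzler, \emph{Cartan homotopy formulas and the Gauss--Manin
connection in cyclic homology}, Israel Math. Conf. Proc. \textbf{7} (1993),
65--78.

\bibitem{goodwillie} T.~Goodwillie, \emph{Relative algebraic $K$-theory and cyclic
homology}, Ann. of Math. (2) \textbf{124} (1986), 347--402.

\bibitem{iwanari} I.~Iwanari, \emph{Period mappings for noncommutative algebras},
arXiv:1604.08283.

\bibitem{kkp} L.~Katzarkov, M.~Kontsevich, and T.~Pantev, \emph{Hodge theoretic
aspects of mirror symmetry}, Proc. Sympos. Pure Math. \textbf{78} (2008),
87--174.

\bibitem{kln} B.~Keller, W.~Lowen, and P.~Nicol\'as, \emph{On the (non)vanishing
of some ``derived'' categories of curved dg algebras}, J. Pure Appl. Algebra
\textbf{214} (2010), 1271--1284.

\bibitem{kontsevich} M.~Kontsevich, \emph{Homological algebra of mirror symmetry},
Proceedings of the ICM (Z\"urich, 1994), Birkh\"auser, 1995, 120--139.

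\bibitem{ll} A.~Lehmann and W.~Lowen, \emph{Filtered derived categories of curved
deformations}, arXiv:2402.08660.

\bibitem{lv1} W.~Lowen and M.~Van den Bergh, \emph{Hochschild cohomology of
abelian categories and ringed spaces}, Adv. Math. \textbf{198} (2005), 172--221.

\bibitem{lv2} W.~Lowen and M.~Van den Bergh, \emph{On compact generation of
deformed schemes}, Adv. Math. \textbf{244} (2013), 441--464.

\bibitem{mathew} A.~Mathew, \emph{The Galois group of a stable homotopy theory},
Adv. Math. \textbf{291} (2016), 403--541.

\bibitem{morimura} H.~Morimura, \emph{Versal dg deformation of Calabi--Yau
manifolds}, arXiv:2111.11778.

\bibitem{rg} M.~Raynaud and L.~Gruson, \emph{Crit\`eres de platitude et de
projectivit\'e}, Invent. Math. \textbf{13} (1971), 1--89.

\bibitem{rouquier} R.~Rouquier, \emph{Dimensions of triangulated categories},
J. K-Theory \textbf{1} (2008), 193--256.

\bibitem{toen} B.~To\"en, \emph{Derived Azumaya algebras and generators for
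twisted derived categories}, Invent. Math. \textbf{189} (2012), 581--652.

\end{thebibliography}
\end{document}
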